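# Realizing Degree Sequences with Directed Acyclic Graphs Is Hard for a Constant Number of Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** DAG Realization asks whether a given sequence of pairs of integers lists the indegrees and outdegrees of a directed acyclic graph. Hartung and Nichterlein proved it NP-complete and asked how its complexity depends on the number $k$ of distinct pairs, called types. We answer this question by showing that a constant number $k_0$ of types suffices to simulate nondeterministic Turing machines. If the sequence is given by its types and their multiplicities in binary, then the problem with $k_0$ types is NEXP-complete under polynomial-time Turing reductions, and it is unconditionally not in NP. If the sequence is listed explicitly, then the problem with $k_0$ types is in P if and only if the general problem is solvable in $n^{O(k)}$ time, and this holds if and only if E = NE.

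## 1 Introduction

We study a problem due to Berger and Müller-Hannemann [1]:

> **DAG Realization**
> *Input:* A multiset $\mathcal S$ of $n$ pairs $(a,b)$ of nonnegative integers.
> *Question:* Is there a directed acyclic graph (dag) without parallel arcs whose vertices have exactly these pairs as (indegree, outdegree)?

Hartung and Nichterlein [6] showed that the problem is NP-complete, and that it is fixed-parameter tractable with respect to the maximum degree. They noted that their reduction needs many different pairs and asked for the complexity with respect to the number $k$ of *types*, that is, distinct pairs. A sequence with few types also has a *compact encoding*, which lists the types and their multiplicities in binary.

We settle the question for both encodings. There is an absolute constant $k_0$ with the following properties.

- In the compact encoding, DAG Realization with $k_0$ types is NEXP-complete under polynomial-time Turing reductions. It requires exponential time even on a nondeterministic machine (Theorem 1). Thus, without any complexity assumption, no efficiently checkable criterion on the types and their multiplicities characterizes dag sequences.
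- In the explicit encoding, the problem with $k_0$ types is in P if and only if E = NE. If E = NE, then the general problem is solvable in $n^{O(k)}$ time (Theorem 2). In particular, unless EXP = NEXP, it is not even in XP with respect to $k$.

The assumption in the second result is necessary, and it cannot be replaced by an NP-hardness proof. For fixed $k$ there are only polynomially many yes-instances of each size, so NP-hardness would imply P = NP [9].

**Related Work.** For undirected graphs, the Erdős–Gallai inequalities need only be checked once per type [11], so the compact problem is in P. The reduction in [6] starts from 3-Partition. This problem, and even Bin Packing, is in P for a constant number of item sizes with binary multiplicities [3]. Hardness for few types therefore needs a different source. For recent work on other graph classes see [10, 13], and for heuristics for dags see [1a].

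Our result is close in spirit to that of Gottesman and Irani [4]: tiling a square with a fixed set of tiles is NEXP-complete when only the side length is given. The connection between sparse problems and E versus NE goes back to [2, 5]. Section 4 adapts Wrochna's encoding of string rewriting by walks in a digraph [12], together with the idea of running deterministic computations in both directions [8]. As in [6], we force the shape of a realization by making a counting bound tight.

## 2 Preliminaries

Intervals are half-open, of the form $[x,y)$. Two multisets of intervals are *equivalent* if every point lies in equally many intervals of each. In that case, at every point, the number of intervals ending there minus the number starting there is the same for both.

The classes E and NE consist of the languages decidable in deterministic and nondeterministic time $2^{O(m)}$, where $m$ is the input length. By padding, E = NE implies EXP = NEXP. Let $L^*$ be the set of triples consisting of a nondeterministic Turing machine, an input, and a binary time bound within which the machine accepts that input. Then $L^*\in\mathrm{NE}$. Every language in NEXP reduces to $L^*$ in polynomial time, and for languages in NE the length grows only linearly.

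Section 3 translates an exact covering problem for intervals into degree sequences. Section 4 translates $L^*$ into a reachability problem for walks in a fixed digraph. Section 5 connects the two and proves the theorems.

## 3 From Intervals to Degree Sequences

Most vertices in our sequences have indegree and outdegree $W$. They form a long band, for which the sources supply barely enough arcs. A vertex with degrees $(W+\alpha,W+\beta)$ borrows $\alpha$ arcs from the band and returns $\beta$ arcs $W$ positions later. The following definition describes this process.

**Definition 1.** A *system* $(J,W,N)$ consists of positive integers $W\le N$ and a multiset $J$ of *items* $(\alpha,\beta)\ne(0,0)$ of nonnegative integers with $\sum_J\alpha=\sum_J\beta$. We write $P=|J|$.

A *placement* gives each item a real position $t\in[0,N]$. The item then has the *left interval* $[t-\alpha,t)$ and the *right interval* $[t+W,t+W+\beta)$. Let $A(x)$ be the total length of the parts of the left intervals that lie below $x$, and define $B(x)$ likewise for the right intervals.

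The placement is *$\eta$-feasible* if $A(x)\le B(x)+\eta$ for all $x$. It is *balanced* if $A=B$, that is, if the left intervals are equivalent to the right intervals.

### 3.1 The Degree Sequence of a System

For $P\le W$, let $\mathcal S(J,W,N)$ consist of

- the pair $(W+\alpha,W+\beta)$ for each item $(\alpha,\beta)$,
- $N+1-P$ copies of $(W,W)$, and
- $M:=W(W+1)/2+3P^3$ copies each of $(0,1)$ and $(1,0)$.

Vertices of the last two types are *sources* and *sinks*. The others are *inner* vertices.

**Lemma 1.**
(a) If the system has a balanced placement with distinct integer positions, then $\mathcal S(J,W,N)$ is realizable.
(b) If $\mathcal S(J,W,N)$ is realizable, then the system has a $4P^3$-feasible placement.

*Proof.* (a) Number the inner vertices $0,\dots,N$, with each item at its position. For an integer $x$, let $h(x)\le P$ be the number of left intervals containing $[x-1,x)$. This is also the number of right intervals containing it, so $h(x)=0$ unless $W<x\le N$.

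Start with all arcs $(i,j)$ such that $0<j-i\le W$. There are $W(N+1)-W(W+1)/2$ of them. For an item at $t$, add the arc $(t,x)$ for each $[x-1,x)$ in its right interval, and the arc $(x-W-1,t)$ for each $[x-1,x)$ in its left interval. At most $P^2$ arcs are added twice, and we keep one copy of each. Now the indegree of $x$ is too large by at most $h(x)$, and the outdegree of $y$ is too large by at most $h(y+W+1)$.

For every $x$, delete the arcs $(x-W+j,x)$ with $0\le j<h(x)$. This deletes $\sum_J\alpha$ arcs, and afterwards no indegree is too large. If $h$ is constant on $\{y+W-P+1,\dots,y+W+1\}$, then $y$ loses exactly $h(y+W+1)$ outgoing arcs. Since $h$ changes its value at most $2P$ times, at most $2P^2$ outdegrees remain too large, each by at most $P$. We repair them by deleting at most $2P^3$ further arcs.

The prescribed indegrees of the inner vertices sum to $W(N+1)+\sum_J\alpha$, as do their outdegrees. Our graph falls short of this number by at most $M$ arcs. Supply the missing degrees by sources and sinks, and match the remaining sources to the remaining sinks.

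(b) Number the inner vertices $0,\dots,N$ in a topological order of a realization. This defines a placement. Let $(W+\alpha_t,W+\beta_t)$ be the degrees of vertex $t$. Fix an integer $x\in[W,N]$ and put

$$T_0=\{0,\dots,x\},\qquad T_1=\{t>x: t-\alpha_t<x\},$$
$$S_0=\{x-W+1,\dots,N\},\qquad S_1=\{t\le x-W: t+W+\beta_t>x\}.$$

Let $e(S,T)$ count the pairs $(i,j)\in S\times T$ with $i<j$. An arc with head in $T=T_0\cup T_1$ starts at a source, at an inner vertex outside $S=S_0\cup S_1$, or in $S$. Hence

$$\sum_{t\in T}(W+\alpha_t)\le M+\sum_{t\notin S}(W+\beta_t)+e(S,T).$$

We have $e(S_0,T_0)=\binom W2$ and $e(S_1,T_1)\le P^2$. Moreover, $e(S_0,T_1)=\sum_{t\in T_1}(t-1-x+W)$ and $e(S_1,T_0)=\sum_{t\in S_1}(x-t)$. These give

$$\sum_{t\in T}(W+\alpha_t)-e(S_0,T_1)\ge W(x+1)+A(x),$$
$$\sum_{t\notin S}(W+\beta_t)+e(S_1,T_0)=W(x-W+1)+B(x).$$

Therefore $A(x)-B(x)\le M-W^2+\binom W2+P^2\le4P^3$. The bound extends to all real $x\in[W,N]$ by linear interpolation. It extends to the whole line because $A$ and $B$ are nondecreasing, $B$ vanishes up to $W$, and $A$ is constant from $N$ on. ∎

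### 3.2 Tight Systems

We next close the gap between the two parts of Lemma 1.

**Definition 2.** Let $K\geq1$ and $\gamma=5K\le W\le N/2$. A system is *framed* if $P\le N$ and its items are

- an *opener* $(0,\gamma)$ and a *closer* $(\gamma,0)$,
- *starters* $(5,\beta_1),\dots,(5,\beta_K)$ with $\beta_1\ge\dots\ge\beta_K>5$,
- *finishers* $(\alpha_1,5),\dots,(\alpha_K,5)$ with $5<\alpha_1\le\dots\le\alpha_K$ and $\sum\alpha_i=\sum\beta_i\le N$, and
- any number of *neutral* items $(\delta,\delta)$ with $5\le\delta\le N$.

A placement is *standard* if the opener is at $0$, the closer at $N$, the $i$th starter at $W+5i$, and the $i$th finisher at $N-W-\gamma+5(i-1)$.

In a standard placement, the left intervals of the starters partition the right interval of the opener. The right intervals of the finishers partition the left interval of the closer. So a standard placement is balanced if and only if

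$$\begin{gathered}\text{the right intervals of the starters and neutral items are equivalent}\\ \text{to the left intervals of the finishers and neutral items.}\end{gathered}\tag{1}$$

For every placement,

$$\int_{\mathbb R}(B-A)=\sum_J\Big(\alpha\big(t-\tfrac\alpha2\big)-\beta\big(t+W+\tfrac\beta2\big)\Big).\tag{2}$$

The coefficient of $t$ is $\alpha-\beta$, so the positions of the neutral items do not matter. Let $\Phi$ be the value of (2) for standard placements. We call a framed system *tight* if $\Phi=0$.

**Lemma 2.** For $0\le\eta<1$, every $\eta$-feasible placement of a framed system satisfies $\int(B-A)\le\Phi+2N\eta$. If $\eta=0$ and equality holds, then the placement is standard, up to exchanging equal items.

*Proof.* We have $A(W)\le\eta$, and all items except the opener have $\alpha\ge5$. So all these items lie at positions greater than $W$. Consequently $B(x)\le x-W$ for $W\le x\le2W$.

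Let $t$ be the position of the $i$th starter from the left. If $t\le2W$, then $5i\le A(t)\le t-W+\eta$. Thus $t\ge W+5i-\eta$, and this also holds if $t>2W$.

Replacing every $t$ by $N-t$ and exchanging $\alpha$ with $\beta$ reflects the function $B-A$. Hence the $i$th finisher from the right satisfies $N-t\ge W+5i-\eta$.

Insert these bounds into (2), together with $t\ge0$ for the opener and $t\le N$ for the closer. By the rearrangement inequality, the resulting bound is largest when the starters and the finishers appear in their standard orders. It is then at most $\Phi+\eta(\sum\alpha_i+\sum\beta_i)$. For $\eta=0$, equality requires equality in all these estimates. ∎

**Lemma 3.** If a tight system has an $\eta$-feasible placement with $\eta=1/(50N^3)$, then it has a balanced standard placement with integer positions.

*Proof.* The function $B-A$ vanishes outside $[-N,3N]$. By Lemma 2, the nonnegative function $B-A+\eta$ has integral at most $6N\eta<1/(8N^2)$ over this range.

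Choose an open interval $G\subseteq(0,1)$ of length at least $1/(P+1)\ge1/(2N)$ that contains the fractional part of no position. For every integer $z$, the function $B-A$ is linear on $z+G$ with an integer slope. A nonzero slope would contribute at least $1/(8N^2)$ to the integral above. So all these slopes are zero. Thus, for a fixed $\varphi\in G$, every point $z+\varphi$ lies in equally many left and right intervals.

Replace each position $t$ by $\lceil t-\varphi\rceil\in[0,N]$. A new interval contains $[z,z+1)$ exactly if the old one contains $z+\varphi$. Hence the new placement is balanced. Since $\int(B-A)=0=\Phi$ for it, it is standard by Lemma 2. ∎

Given a tight system, multiply $W$, $N$ and all items by $200N^6$, and let $\mathcal S^*(J,W,N)$ be the degree sequence of the scaled system. Since $4P^3/(200N^6)\le1/(50N^3)$, Lemmas 1 and 3 give the following.

**Proposition 1.** Let $(J,W,N)$ be tight. If it has a balanced placement with distinct integer positions, then $\mathcal S^*(J,W,N)$ is realizable. If $\mathcal S^*(J,W,N)$ is realizable, then the system has a balanced standard placement with integer positions.

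## 4 Reconfiguring Walks in a Fixed Digraph

Let $H$ be a digraph, possibly with loops. We call its vertices *symbols*. A *word* is a walk $w_0w_1\dots w_K$ in $H$ whose length and two end symbols are prescribed. A *move at site $c$*, where $0<c<K$, replaces $w_c$ by another symbol such that the result is again a word.

**Lemma 4.** There are a digraph $H$ and a polynomial-time algorithm that maps a binary string $\xi$ to an integer $K\equiv3\pmod5$ with $23\le K\le2^{O(|\xi|)}$ such that the following holds. There are words $s=s_0\dots s_K$ and $e=e_0\dots e_K$ with

$$s_0=e_0,\qquad s_K=e_K,\qquad s_3=\dots=s_{K-3},\qquad e_3=\dots=e_{K-3}.$$

Apart from these equalities their symbols are distinct. The symbols do not depend on $\xi$. Moreover:

(a) If $\xi\in L^*$, then $e$ is reachable from $s$ by $K^{O(1)}$ moves.
(b) If $\xi\notin L^*$, then no word reachable from $s$ contains any of $e_1,\dots,e_{K-1}$.
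(c) For every walk $uvu'$ in $H$ and every $c\in\{10,\dots,14\}$, a sequence of moves that does not depend on $K$ leads from $e$ to a word with $uvu'$ at the sites $c-1,c,c+1$.

*Proof.* Let $K=5y+3$, where $y$ has the binary expansion $1\xi10^{d(|\xi|+1)}$. For a large constant $d$, a certificate for $\xi\in L^*$ can be stored and checked on $K-4$ tape cells in $K^{O(1)}$ steps.

*The machine.* We use a one-tape machine working on $K-4$ cells between two end markers $\triangleright$ and $\triangleleft$, which it never writes, overwrites or passes. A configuration is a string of $K-2$ characters, one of which also carries the state. Every step moves the head.

In its initial state $q_0$, the machine walks around and writes bits nondeterministically. It may leave $q_0$ at any time and never returns to it. From then on it is deterministic. It walks to $\triangleright$, counts the cells, recovers $\xi$, and reads one bit from each cell, whatever the cell contains. It halts in an accepting state if and only if these bits certify $\xi\in L^*$.

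Call a configuration *dead* if no run from it accepts. If $\xi\notin L^*$, then all configurations in state $q_0$ are dead. Successors of dead configurations are dead. So are their predecessors, since a predecessor is either in state $q_0$ or has only one successor.

*Rules.* A *rule* is a set of two strings of length two that differ in exactly one position. Applying it replaces an occurrence of one string by the other.

For each step that rewrites $ab$ into $a'b'$ and moves the head to the right, take two new characters $x,y$. Introduce the four rules formed by consecutive members of

$$ab,\quad xb,\quad xy,\quad a'y,\quad a'b'.$$

The three middle strings carry no state. Steps to the left are treated as the mirror image.

Add new characters $\blacksquare,\diamond,\vdash,\dashv$. Add the rules $\{fb,\blacksquare b\}$ for all characters $b$ and all $f$ carrying the accepting state. Finally, add $\{a\blacksquare,\blacksquare\blacksquare\}$ and $\{\blacksquare a,\blacksquare\blacksquare\}$ for all $a\ne\blacksquare$.

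We consider strings $a_0\dots a_{K+1}$ whose first two and last two characters are never changed. With $\square$ denoting the blank, the start string and the end string are

$$\vdash\ \vdash\ (q_0,\triangleright)\ \square\cdots\square\ \triangleleft\ \dashv\ \dashv\qquad\text{and}\qquad\vdash\ \vdash\ \diamond\ \blacksquare\cdots\blacksquare\ \diamond\ \dashv\ \dashv.$$

If $\xi\in L^*$, then $K^{O(1)}$ rule applications lead from the first to the second. If $\xi\notin L^*$, then by induction every reachable string shows a dead configuration or a middle stage of a step between two dead configurations. Indeed, at a middle stage only the two adjacent rules of its own chain apply. Thus $\blacksquare$ and $\diamond$ never appear.

*The digraph.* The symbols of $H$ are the pairs of characters and the rules. There are arcs $(a,b)\to(b,c)$ for all characters $a,b,c$. A rule $\rho$ has an arc from $(a,b)$ if a string in $\rho$ begins with $b$. It has an arc to $(a,b)$ if a string in $\rho$ ends with $a$. There are no arcs between rules.

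Let $s$ and $e$ be the words $(a_0,a_1)(a_1,a_2)\dots(a_K,a_{K+1})$ formed from the start string and the end string. Every word spells a unique string, determined by $w_c=(a_c,a_{c+1})$ whenever $w_c$ is a pair. If $w_c$ is a rule, then $a_ca_{c+1}\in w_c$.

Consider a move at site $c$. If the old or the new symbol is a rule, then both neighbors are pairs and the string does not change. Otherwise $a_c$ can change only if $w_{c-1}$ is a rule, and then the change applies that rule. The same holds for $a_{c+1}$ and $w_{c+1}$. This proves (b).

Conversely, three moves apply a rule to $a_ca_{c+1}$: put the rule at site $c$, change the appropriate neighbor, and put a pair back at site $c$. This proves (a).

For (c), extend $uvu'$ to a walk $(\blacksquare,\blacksquare)(\blacksquare,a)\,uvu'\,(b,\blacksquare)(\blacksquare,\blacksquare)$ and substitute it into $e$ around site $c$. The resulting word spells a string that differs from the end string in at most four consecutive characters. Write these from left to right using the rules $\{a\blacksquare,\blacksquare\blacksquare\}$. Then put in those of $u,v,u'$ that are rules. ∎

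## 5 Hardness for a Constant Number of Types

We now simulate moves by intervals. A neutral item $(\delta,\delta)$ consumes an interval of length $\delta$ and reproduces it at distance $W+\delta$. So an interval behaves like a periodic clock. Two clocks can interact when their intervals touch, because their union can then be cut at a different point. We use one clock for each arc of a word. Congruences between the periods ensure that only neighboring clocks ever touch.

### 5.1 Construction

Fix $H$ as in Lemma 4. A *link of class $i\in\mathbb Z_5$* is a triple $(i,u,v)$, where $uv$ is an arc of $H$. The $c$th link of a word $w$ is $(c\bmod5,\,w_{c-1},\,w_c)$, for $1\le c\le K$. Let $\lambda_c$ and $\lambda'_c$ be the $c$th links of $s$ and $e$. Note that $\lambda_c\ne\lambda'_c$.

Put $U=K+1$. For $c=5j+i$ with $0\le i\le4$, define $\operatorname{slot}(c)=i(K+2)/5+j$. This is the permutation of $\{1,\dots,K\}$ that sorts first by $c\bmod5$ and then by $c$. It satisfies

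$$5\operatorname{slot}(c)=c+U\cdot(c\bmod5).\tag{3}$$

Let $(\pi_0,\dots,\pi_4)=(3,5,7,11,13)$ and $q_i=\pi_i\pi_{i-2}$. Subscripts of $\pi$ and $q$ are read modulo 5.

**Lemma 5.** There are positive integers $\ell(\lambda)$ for all links and an integer $\omega\ge4\max\ell$, all independent of $K$, with the following properties. Here $m(\lambda):=\ell(\lambda)+\omega$ is the *period* of $\lambda$.

(i) The map $\ell$ is injective, and $\max\ell<\frac32\min\ell$.
(ii) If $\ell(\kappa)+\ell(\kappa')=\ell(i,u,v)+\ell(i+1,v,u')$, then $\{\kappa,\kappa'\}=\{(i,u,v'),(i+1,v',u')\}$ for some $v'$.
(iii) As $\operatorname{slot}(c)$ increases, $\ell(\lambda_c)$ is nonincreasing and $\ell(\lambda'_c)$ is nondecreasing. Moreover, $\sum_c\ell(\lambda_c)=\sum_c\ell(\lambda'_c)$.
(iv) Modulo $\pi_j$, we have $\ell(\lambda)\equiv0$ if $\lambda$ has class $j$ or $j+2$, and $\ell(\lambda)\equiv1$ otherwise.
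(v) The periods of two distinct links of class $i$ have greatest common divisor $q_i$. The periods of links of consecutive classes are coprime.

*Proof.* Let $(G_0,\dots,G_4)=(0,10,10,0,-20)$ and $o_c=\min\{c,3,K-c\}$. Define $g$ on pairs of a class and a symbol by

$$g(c\bmod5,s_c)=G_{c\bmod5}+o_c,\qquad g(c\bmod5,e_c)=-G_{c\bmod5}-o_c,$$

and by $g=0$ elsewhere. This is consistent, as both values are $0$ for $c\in\{0,K\}$, and it does not depend on $K$.

For a link $(i,u,v)$, call $(i-1,u)$ its tail, $(i,v)$ its head, and $g(\text{head})-g(\text{tail})$ its *rise*. The rise of $\lambda_c$ is $20,10,0,-10,-20$ for the classes $0,\dots,4$, increased by $1$ if $c\le3$ and decreased by $1$ if $c\ge K-2$. It is therefore nonincreasing in $\operatorname{slot}(c)$, with ties only between equal links. The rise of $\lambda'_c$ is its negative.

Number the pairs of a class and a symbol $1,\dots,h$. Give the $j$th pair the weight $f=10^{h+2}g+10^j$. Let $r$ be the number of links, and let $Q$ be the product of $p^2$ over all primes $p\le\max\{r,13\}$. Choose $\rho_i\in[0,Q)$ such that $\rho_i\equiv0\pmod{\pi_j^2}$ if $i\in\{j,j+2\}$, and $\rho_i\equiv1$ modulo all the other prime squares dividing $Q$. For a link $\lambda$ of class $i$, put

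$$\ell(\lambda)=\rho_i+Q\big(10^{h+5}+f(\text{head})-f(\text{tail})\big).$$

Then (iv) and the inequality in (i) hold. A larger rise gives a larger $\ell$, and the sums in (iii) telescope. This proves (iii).

Suppose that two sums of two values of $\ell$ agree. Divide their difference by $Q$ and reduce modulo $10^{h+2}$. We obtain $\varepsilon_0+\sum_{j=1}^h\varepsilon_j10^j\equiv0$ with integers $|\varepsilon_j|\le4$, so all $\varepsilon_j$ vanish. Thus the formal sum of heads minus tails is the same on both sides. In (ii), it follows that $\kappa$ and $\kappa'$ form a path from $(i-1,u)$ to $(i+1,u')$. The same argument with one link on each side gives injectivity.

Finally, choose a large $\omega$ by the Chinese remainder theorem. Require $\omega\equiv\pi_j\pmod{\pi_j^2}$ for all $j$, and let the other primes dividing $Q$ divide $\omega$. For each prime $p\nmid Q$ dividing a difference of two distinct values of $\ell$, choose $\omega$ modulo $p$ such that $p$ divides no period. This is possible because $p>r$. A prime dividing the periods of two distinct links is now some $\pi_j$. It divides exactly the periods of the classes $j$ and $j+2$, and its square divides none. This proves (v). ∎

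Let $\Pi$ be the least common multiple of all periods. It is a constant. Put

$$\delta(\lambda)=U\ell(\lambda)+1,\qquad W=U\omega-1,\qquad\gamma=5K,\qquad N=3W+\gamma+6+UZ,$$

where $Z>K\max\ell$ is a multiple of $\Pi$. Write $\delta_{\min}$ and $\delta_{\max}$ for the extreme values of $\delta$. Then $2\delta_{\max}<3\delta_{\min}$ and $3\delta_{\max}<W$.

Our system contains the opener and the closer. For each $c$, its starter with number $\operatorname{slot}(c)$ is $(5,\delta(\lambda_c))$, and its finisher with number $\operatorname{slot}(c)$ is $(\delta(\lambda'_c),5)$. For each link $\lambda$, it contains $N_\lambda$ neutral items $(\delta(\lambda),\delta(\lambda))$. By Lemma 5(iii), the system is framed whenever $P\le N$. We choose $Z$ and the multiplicities $N_\lambda$ in Lemma 8.

Whatever this choice is, the degree sequence $\mathcal S^*(J,W,N)$ has at most $k_0:=3r+5$ types, where $r$ is the number of links.

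### 5.2 Correctness

A *state* assigns to each *cell* $j\in\{1,\dots,K\}$ a link $\kappa_j$ and an integer *time* $z_j$. Its intervals are

$$I_j=[x_j,\ x_j+\delta(\kappa_j)),\qquad\text{where }x_j=2W+j+U\big(z_j+\ell(\kappa_1)+\dots+\ell(\kappa_{j-1})\big).$$

The next observation follows by substitution, using $\delta(\lambda)+W=Um(\lambda)$ and (3).

**Observation 1.**
(a) The interval $I_j$ ends where $I_{j'}$ starts if and only if $j'=j+1$ and $z_j=z_{j+1}$.
(b) A neutral item with left interval $I_j$ has as its right interval the $j$th interval of the state in which $z_j$ is increased by $m(\kappa_j)$. We say that the item *advances* cell $j$.
(c) If $z_j=z_{j+1}$, then replacing $\kappa_j,\kappa_{j+1}$ by two links with the same sum of $\ell$-values changes neither $I_j\cup I_{j+1}$ nor any other interval.
(d) In a standard placement, the right intervals of the starters are the intervals of the state $(\lambda_c,\sigma_c)_c$. The left intervals of the finishers are those of the state $(\lambda'_c,\sigma'_c)_c$. Here

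$$\sigma_c=(c\bmod5)-\sum_{j<c}\ell(\lambda_j),\qquad\sigma'_c=Z+(c\bmod5)-\sum_{j\le c}\ell(\lambda'_j).$$

**Observation 2.** We have $\sigma'_c\equiv\sigma_c\pmod{q_c}$. If $c'-c\in\{2,3\}$, then no integer is congruent both to $\sigma_c$ modulo $q_c$ and to $\sigma_{c'}$ modulo $q_{c'}$.

*Proof.* The first claim follows from Lemma 5(iv) and $\Pi\mid Z$.

The prime $\pi_c$ divides $q_c$ and $q_{c+2}$. Modulo this prime, $\sigma_{c+2}-\sigma_c$ is congruent to $2-1$ or to $-3-1$. The prime $\pi_{c+3}$ divides $q_c$ and $q_{c+3}$. Modulo this prime, $\sigma_{c+3}-\sigma_c$ is congruent to $3-2$ or to $-2-2$. None of these values is divisible by an odd prime. ∎

**Lemma 6.** If, for some choice of $Z$ and the $N_\lambda$, the system has a balanced standard placement, then $\xi\in L^*$.

*Proof.* Call a state *regular* if there are a word $w$ reachable from $s$ and a permutation $c(1),\dots,c(K)$ of $1,\dots,K$ such that

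1. $\kappa_j$ is the $c(j)$th link of $w$,
2. $z_j\equiv\sigma_{c(j)}\pmod{q_{c(j)}}$, and
3. $c$ precedes $c'$ in the permutation whenever $c'\ge c+2$.

By condition 3, consecutive entries of the permutation differ by at most 3. By Observation 2, $z_j=z_{j+1}$ therefore implies $|c(j)-c(j+1)|=1$. Moreover, $z_j=z_{j+1}=z_{j+2}$ is impossible, since $c(j)$ and $c(j+2)$ would then differ by 2.

We remove neutral items step by step. Let $\mathcal L$ consist of the left intervals of all finishers and of the remaining neutral items. We maintain a regular state with the following invariant: *its intervals, together with the right intervals of the remaining neutral items, are equivalent to $\mathcal L$.* By (1) and Observation 1(d), this holds initially.

Let $x$ be the leftmost point covered by $\mathcal L$. The right intervals of the remaining neutral items start after $x+W$. So below $x+W$, the intervals of the state and those of $\mathcal L$ cover every point equally often. In particular, some $I_j$ starts at $x$. Put $b=2$ if $j<K$ and $z_j=z_{j+1}$, and $b=1$ otherwise. Let $y$ be the right end of $I_{j+b-1}$. Then $y\le x+b\,\delta_{\max}<x+W$.

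An interval of the state ends at $y$, and none starts there. Hence some interval of $\mathcal L$ ends at $y$. Consider its starting point. Either an interval of the state starts there and none ends there, or another interval of $\mathcal L$ ends there. In the second case we continue to the left. We cannot pass $x$. So we find $b'\ge1$ consecutive intervals of $\mathcal L$ that partition some $[x',y)$, where $x'\ge x$ and where an interval of the state starts at $x'$ and none ends at $x'$.

From $b'\delta_{\min}\le b\,\delta_{\max}$ we get $b'\le b$. All lengths are congruent to 1 modulo $U$, so the interval of the state starting at $x'$ is $I_{j+b-b'}$. If $b'<b$, then this is $I_{j+1}$, and $I_j$ ends at $x'$, a contradiction. Thus $b'=b$ and $x'=x$.

If $b=1$, then the interval found in $\mathcal L$ is $I_j$, and it belongs to the link $\kappa_j$ by Lemma 5(i). If $b=2$, then $\kappa_j$ and $\kappa_{j+1}$ are, in some order, the two links of $w$ at one site. By Lemma 5(ii), the two intervals found belong to the links at this site after at most one move, again in some order. Put these links into the cells $j$ and $j+1$ in the order of their intervals, exchanging $c(j)$ and $c(j+1)$ if necessary. The state stays regular, and the invariant persists by Observation 1(c).

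In both cases, the $b$ intervals found in $\mathcal L$ are now intervals of a regular state. If one of them belongs to a finisher, then some $\lambda'_c$ is a link of a word reachable from $s$. By Lemma 4(b), $\xi\in L^*$.

Otherwise they belong to neutral items. Remove these items and let them advance their cells. The invariant persists by Observation 1(b). The state stays regular because $q_i$ divides every period of class $i$. There are only finitely many neutral items, so eventually we meet a finisher. ∎

For the converse, we assign times to moves. By Lemma 5(v) and Observation 2, for each $c$ there is an integer $\zeta_c$ with

$$\zeta_c\equiv\sigma_c\pmod{m(\lambda_c)}\qquad\text{and}\qquad\zeta_c\equiv\sigma'_c\pmod{m(\lambda'_c)}.$$

By Lemma 5(v), there is then an integer $\nu_c$ that is congruent to $\zeta_c$ modulo all periods of class $c$ and to $\zeta_{c+1}$ modulo all periods of class $c+1$. As $\Pi\mid Z$, these numbers can be chosen independently of $Z$.

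A *schedule* is a sequence of moves from $s$ to $e$ together with integer times

$$4<\tau_1<\tau_2<\dots<\tau_T<Z-K\max\ell,$$

such that every move at site $c$ has a time congruent to $\nu_c$ modulo $\Pi$. During a schedule, cell $c$ holds the $c$th link of the current word. It starts with $\lambda_c$ at time $\sigma_c$ and stops with $\lambda'_c$ at time $\sigma'_c$. Let $X_\lambda$ be the total time, summed over all cells, during which the link $\lambda$ is held.

**Lemma 7.** For every schedule, the numbers $N_\lambda=X_\lambda/m(\lambda)$ are integers. With these multiplicities, the system is framed and tight, and it has a balanced placement with distinct integer positions.

*Proof.* Put the non-neutral items at their standard positions, and start with the state $(\lambda_c,\sigma_c)_c$. Whenever cell $c$ holds a link $\lambda$, the stay begins and ends at times congruent to $\zeta_c$ modulo $m(\lambda)$. So we can advance the cell through this stay by a positive number of neutral items. In total, this uses $N_\lambda$ items for the link $\lambda$.

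At the time $\tau$ of a move at site $c$, we have $z_c=z_{c+1}=\tau$. We then replace the two links as in Observation 1(c). Their sum of $\ell$-values is unchanged, because the weight of the changed symbol cancels in the definition of $\ell$. The final state is $(\lambda'_c,\sigma'_c)_c$. By Observation 1, condition (1) holds, so the placement is balanced.

The neutral items and the finisher of cell $c$ have positions congruent to $2W+c+1$ modulo $U$. These positions exceed $2W$ and increase strictly up to the position of the finisher. Indeed, an advance shifts the right end of $I_c$ by more than $W$, and between two advances at most one move shifts it by less than $\delta_{\max}$. Hence all positions are distinct integers in $[0,N]$. Position 1 is unused, so $P\le N$. Finally, a balanced standard placement shows that $\Phi=0$. ∎

The multiplicities in Lemma 7 depend on the schedule, which the reduction does not know. We remove this dependence up to a bounded ambiguity.

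**Lemma 8.** From $\xi$ one can compute in polynomial time a number $Z=K^{O(1)}$ and a list of constantly many vectors, with entries of absolute value $K^{O(1)}$, such that the following holds. If $\xi\in L^*$, then some schedule for this $Z$ has its vector $X=(X_\lambda)_\lambda$ in the list.

*Proof.* Identify each link with the corresponding unit vector, and write $[w]$ for the sum of the links of a word $w$. A move at site $c$ that replaces $uvu'$ by $uv'u'$ has the *pattern* $\theta=(i,u,v,v',u')$, where $i=c\bmod5$. It changes $[w]$ by

$$\Delta_\theta=(i,u,v')+(i+1,v',u')-(i,u,v)-(i+1,v,u').$$

The set $\Theta$ of all patterns has constant size. If $S_\theta$ is the sum of the times of the moves with pattern $\theta$, then

$$X=\sum_c\big(\sigma'_c\lambda'_c-\sigma_c\lambda_c\big)-\sum_\theta S_\theta\Delta_\theta.\tag{4}$$

For each pattern $\theta$, let $V_\theta$ be the word given by Lemma 4(c) for the walk $uvu'$ and the site $10+i$.

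Suppose that $\xi\in L^*$. Take the moves from Lemma 4(a). For each $\theta$, append a detour that goes from $e$ to $V_\theta$, makes the move with pattern $\theta$, undoes it, and returns to $e$. There are $K^{O(1)}$ moves in total. So for a suitable constant $d'$ they can be scheduled with $Z=Z_0:=\Pi K^{d'}$. For this schedule, $0\le S_\theta\le Z_0^2$. Let $X^0$ be the first sum in (4) for $Z=Z_0$.

We may insert a *pause* between two moves if its length is a multiple of $\Pi$. The pause delays all later moves and increases $Z$ by its length. It adds its length times $[w]$ to $X$, where $w$ is the current word.

In the detour for $\theta$, insert a pause of length $d_\theta=\Pi\lfloor S_\theta/\Pi\rfloor$ just after the move with pattern $\theta$. Insert a pause of length $Z_0^2-d_\theta$ just before that move. Together they add $Z_0^2[V_\theta]+d_\theta\Delta_\theta$ to $X$. We obtain a schedule with

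$$Z=Z_0+|\Theta|Z_0^2\qquad\text{and}\qquad X=X^0+Z_0^2\sum_\theta[V_\theta]-\sum_\theta(S_\theta\bmod\Pi)\,\Delta_\theta.$$

Only the residues $S_\theta\bmod\Pi$ are unknown, and we list all $\Pi^{|\Theta|}$ possibilities.

Apart from six values of $c$, the links $\lambda_c,\lambda'_c$ are constant and the times $\sigma_c,\sigma'_c$ are affine in $c$ on each residue class modulo 5. Also, $[V_\theta]-[e]$ does not depend on $K$. Hence $X^0$ and the vectors $[V_\theta]$ are computable in time polynomial in $\log K$. ∎

**Proposition 2.** From $\xi$ one can compute in polynomial time constantly many degree sequences in compact encoding, each with at most $k_0$ types and $O(|\xi|)$ bits, such that $\xi\in L^*$ if and only if one of them is realizable.

*Proof.* For each vector $X$ in the list of Lemma 8, put $N_\lambda=X_\lambda/m(\lambda)$. Discard $X$ unless these numbers are nonnegative integers, $P\le N$, and $\Phi=0$. Equal starters and equal finishers occupy consecutive slots, so $\Phi$ is a sum of constantly many arithmetic series and can be evaluated in polynomial time.

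For each remaining vector, output $\mathcal S^*(J,W,N)$. All its degrees and multiplicities are $K^{O(1)}=2^{O(|\xi|)}$.

If $\xi\in L^*$, then one output is realizable by Lemmas 7 and 8 and Proposition 1. If an output is realizable, then $\xi\in L^*$ by Proposition 1 and Lemma 6. ∎

A compact encoding of length $m$ describes at most $2^m$ vertices. Guessing the dag therefore shows that the compact problem is in NE, for any number of types. Together with Proposition 2, this yields our main results.

**Theorem 1.** In the compact encoding, DAG Realization with at most $k_0$ types is NEXP-complete under polynomial-time Turing reductions, even with a constant number of nonadaptive queries. There is an $\varepsilon>0$ such that it is not in $\mathrm{NTIME}(2^{\varepsilon m})$, where $m$ is the input length. In particular, it is not in NP.

*Proof.* Completeness follows from Proposition 2. Suppose that the problem were in $\mathrm{NTIME}(2^{\varepsilon m})$ for every $\varepsilon>0$. Every language in NE reduces to a disjunction of constantly many instances of linear length. Thus $\mathrm{NE}\subseteq\mathrm{NTIME}(2^m)$, contradicting the nondeterministic time hierarchy theorem [7]. ∎

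**Theorem 2.** For explicitly listed degree sequences, the following statements are equivalent.

1. DAG Realization with at most $k_0$ types is solvable in polynomial time.
2. DAG Realization is solvable in $n^{O(k)}$ time, where $k$ is the number of types.
3. E = NE.

*Proof.* Clearly, statement 2 implies statement 1.

Assume statement 1. The sequences of Proposition 2 can be written out and decided in $2^{O(|\xi|)}$ time. So $L^*\in\mathrm E$, and hence E = NE.

Assume statement 3. Then the compact problem is in E. A sequence containing a degree of at least $n$ is not realizable. Every other sequence has a compact encoding with $O(k\log n)$ bits, and can therefore be decided in $n^{O(k)}$ time. ∎

## 6 Conclusion and Open Questions

We have answered the question of Hartung and Nichterlein about the number of types. A bounded maximum degree makes DAG Realization tractable. In contrast, a bounded number of different degrees leaves it able to express arbitrary nondeterministic computations.

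Our constant $k_0$ is large, and we have not tried to optimize it. It would be interesting to know the smallest number of types for which the compact problem leaves P. We do not know whether Theorem 1 holds under many-one reductions. Finally, the maximum degree of our instances is polynomially related to their length, so our construction does not decide whether the problem has a polynomial kernel with respect to the maximum degree [6].
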